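# The Steinmann relations by separation of scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norledge and Ocneanu proved that the Steinmann relations characterize the span of the permutohedral cones on the chambers of the adjoint braid arrangement. They also proved that this span is the indecomposable quotient Lie coalgebra of the Hopf monoid of set compositions. We give a short, self-contained proof of both statements. The main step shows that a Steinmann function is determined by its values at the points whose free coordinates are powers of a small negative number. It uses no iterated derivatives, trees or polyhedral duality.

## 1. The theorem

Let $\Bbbk$ be a commutative ring; in [NO] it is a field of characteristic zero. Let $I$ be a nonempty finite set with a chosen element $0$. Write $x_S=\sum_{i\in S}x_i$, and write $[\,\cdot\,]$ for the indicator of a condition.

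**Steinmann functions.** The *walls* of $V_I=\{x\in\mathbb R^I:x_I=0\}$ are the hyperplanes $H_S=H_{I\setminus S}=\{x_S=0\}$, for $\emptyset\ne S\subsetneq I$. The *chambers* are the components of the complement of the walls. We regard a $\Bbbk$-valued function on chambers as a function on this complement.

Sets $S,U$ *cross* if $S\cap U$, $S\setminus U$, $U\setminus S$ and $I\setminus(S\cup U)$ are all nonempty. This depends only on the walls $H_S,H_U$. Suppose that a point lies on exactly two walls $H_S,H_U$, and that they cross. Label the four chambers around it $X_{\pm\pm}$ by the signs of $x_S,x_U$. The *Steinmann relation* at this point is
$$f(X_{++})-f(X_{+-})-f(X_{-+})+f(X_{--})=0$$
(see [LNO, Definition 4.2]). The functions satisfying all these relations form the module $\Gamma[I]$ of *Steinmann functions*.

If $x$ lies on $H_S$ and on no other wall, the *jump* $\partial_Sf(x)$ is the value of $f$ on the adjacent chamber with $x_S>0$ minus its value on the adjacent chamber with $x_S<0$. The Steinmann relations say that the jump is unchanged when $x$, moving in $H_S$, passes through a single wall that crosses $H_S$.

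**Cones.** For a preposet $p$ on $I$, let $\mathcal U(p)$ be its set of nonempty proper up-sets. Put
$$\sigma_p=\{x\in V_I: x_S\ge0\text{ for all }S\in\mathcal U(p)\},$$
and let $c_p$ be the indicator of $\sigma_p$ on chambers. The $\sigma_p$ are the generalized permutohedral tangent cones.

A *composition* $F=(F_0,\dots,F_k)$ is an ordered partition of $I$ into nonempty blocks. We view it as the total preposet with
$$\mathcal U(F)=\{F_0\cup\dots\cup F_{j-1}:1\le j\le k\}.$$
Thus compositions correspond to chains of nonempty proper subsets, and the $\sigma_F$ are the permutohedral tangent cones. Call $F$ *standard* if $0\in F_0$.

**The Hopf monoid.** The module $\Sigma^*[I]$ has a basis $M_F$ indexed by compositions. For $I=S\sqcup T$ with $S,T\neq\emptyset$, the product and coproduct are
$$M_FM_G=\sum_{H|_S=F,\ H|_T=G}M_H,\qquad \Delta_{S,T}M_F=[S\in\mathcal U(F)]\;M_{F|_S}\otimes M_{F|_T}.$$
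Put $C_p=\sum_{\mathcal U(F)\subseteq\mathcal U(p)}M_F$. By triangularity, the $C_F$ also form a basis.

Let $D[I]$ be the span of all the products above. The *indecomposable quotient* is $\mathbf{Zie}^*[I]=\Sigma^*[I]/D[I]$. Its cobracket is induced by $\delta_{S,T}=\Delta_{S,T}-\mathrm{flip}\circ\Delta_{T,S}$. (In characteristic zero it is the dual of the free Lie monoid $\mathbf{Lie}\circ\mathbf E_+^*$. This standard description is recalled in [NO, §2.3] from [AM10], and plays no role below.)

Finally, define a linear map $R$ from $\Sigma^*[I]$ to functions on all of $V_I$ by
$$R(M_F)(x)=\prod_{S\in\mathcal U(F)}\bigl(-[x_S<0]\bigr).$$
This is the signed open cone denoted $\check{\mathtt M}_F$ in [NO]. Let $\rho$ be $R$ followed by restriction to chambers, and put $m_F=\rho(M_F)$. Both maps commute with relabelling.

**Theorem** (Norledge–Ocneanu [NO, §4]).

**(a)** *The span of the $c_F$ and the span of the $c_p$ both equal $\Gamma[I]$. The $c_F$ with $F$ standard form a basis.*

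**(b)** *We have $\rho(C_p)=c_p$ for every preposet $p$, and $\ker\rho=D[I]$.*

**(c)** *If $I=S\sqcup T$, $u\in\Sigma^*[I]$, and $x$ lies on $H_S$ and no other wall, then*
$$\partial_S\rho(u)(x)=\bigl((\rho\otimes\rho)\,\delta_{S,T}u\bigr)(x|_S,x|_T).$$

*Hence $\rho$ induces an isomorphism of Lie coalgebras $\mathbf{Zie}^*\to\Gamma$, where the cobracket of $\Gamma$ is the jump across walls.*

### Previous work

The relations go back to Steinmann [S]. They were developed in field theory by Ruelle [R], Epstein, Glaser and Stora [EGS], and others. Ocneanu conjectured that they characterize the span of the $c_F$ (see [LNO]). Early [E] gave a basis of that span and computed its dimension.

The simplest proof of the theorem known to me is the original one in [NO]. The result is restated in dual form in [N1, Theorem 7.2] and [N2, Theorem 1.2]. That proof expands a Steinmann function by taking iterated jumps along binary trees. It rests on the companion paper of Liu, Norledge and Ocneanu [LNO], which constructs these derivatives, proves their Lie identities, and shows that they all factorize. Linear independence is proved by a separate double induction. The passage from $\Sigma^*$ to cones uses the duality theorem for polyhedral algebras [BP, Theorem 2.7].

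### What is new

The contribution is the proof, which uses none of those results. We exhibit one *test chamber* $L_F$ for each standard composition $F$ and prove directly:

> **(∗)** Arbitrary values on the chambers $L_F$ extend to a unique Steinmann function.

A single unitriangular matrix gives both the existence of the extension and the independence of the standard cones. Uniqueness is an induction that looks only at first jumps. The Hopf-theoretic statements then need only a sign-reversing involution and the usual straightening of quasi-shuffles. Nothing is divided in $\Bbbk$, so the theorem also holds over $\mathbb Z$.

The test chambers themselves are classical. They arise by iterating the retarded and advanced *Steinmann arrows* [S, EGS], which are the case $|S|=1$ of the operation $\ll$ below. I have not found (∗) in the literature, but my claim of novelty concerns its proof and its use here.

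## 2. Steinmann functions

Put $N=I\setminus\{0\}$ and identify $V_I$ with $\mathbb R^N$ by dropping $x_0$. Each wall is then $H_S$ for exactly one nonempty $S\subseteq N$. Two such sets cross exactly when they are neither nested nor disjoint.

For $d:N\to\mathbb Z_{\ge0}$, let the *test chamber* $L_d$ be the chamber containing the point $\bigl((-\varepsilon)^{d(i)}\bigr)_{i\in N}$ for all small $\varepsilon>0$. On $L_d$,
$$\operatorname{sign}x_S=(-1)^{\min_S d}.\tag{1}$$
For $F$ standard, put $d_F(i)=j$ when $i\in F_j\cap N$, and write $L_F=L_{d_F}$.

Every test chamber is some $L_F$. Indeed, if $d$ omits a value $m$ with $0<m<\max d$, subtract $2$ from all values above $m$. This preserves parities and weak inequalities, so it preserves the signs (1). Repeating it, we reach a function that takes every positive value up to its maximum, and such a function is a $d_F$.

### A triangular matrix

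For a standard $F=(F_0,\dots,F_k)$, put $T_j=F_j\cup\dots\cup F_k$ and
$$g_F(x)=\prod_{j=1}^k\bigl[(-1)^jx_{T_j}>0\bigr].$$

**Lemma 1.** *The matrix $\bigl(g_F(L_G)\bigr)$, indexed by standard compositions, is unitriangular.*

*Proof.* By (1), $g_F(L_F)=1$. Suppose $g_F(L_G)\ne0$. The nonnegative integers $\mu_j=\min_{T_j}d_G$ increase weakly with $j$, and $\mu_j\equiv j\pmod 2$ by (1). Hence $\mu_j\ge j$ for all $j$, so $d_G\ge d_F$ pointwise. ∎

### Two scales

Let $N=S\sqcup T$ with $S,T\ne\emptyset$. For chambers $Y$ of $\mathbb R^S$ and $Z$ of $\mathbb R^T$, let $Y\ll Z$ be the chamber containing $(\varepsilon y,z)$, where $y\in Y$, $z\in Z$ and $\varepsilon>0$ is small. On this chamber, $x_U$ has the sign of $y_U$ if $U\subseteq S$, and the sign of $z_{U\cap T}$ otherwise.

**Lemma 2.** *If $f$ is a Steinmann function, then $f(Y\ll Z)$ is a Steinmann function of each of $Y$ and $Z$.*

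*Proof.* Fix $z\in Z$, and let $y\in\mathbb R^S$ lie on exactly two walls $H_A,H_B$, which cross. For small $\varepsilon$, the point $(\varepsilon y,z)$ lies on exactly the walls $H_A,H_B$ of $\mathbb R^N$. The chambers around it are $Y_{\pm\pm}\ll Z$. This gives the relation in $Y$.

Now fix $Y$, and let $z\in\mathbb R^T$ lie on exactly two walls $H_A,H_B$, which cross. Rescale $z$ so that its nonzero subset sums exceed $3$ in absolute value. Choose $y\in Y$ whose subset sums are distinct and lie in $(-1,1)$. Pick $a\in A\setminus B$ and $b\in B\setminus A$, and consider the square
$$x=(y,\ z+se_a+te_b),\qquad -1\le s,t\le1.$$
The only subset sums that vanish somewhere on it are
$$x_{P\cup A}=y_P+s\quad\text{and}\quad x_{Q\cup B}=y_Q+t\qquad(P,Q\subseteq S).$$
So the walls cut the square into a rectangular grid. Each interior node lies on exactly two walls, $H_{P\cup A}$ and $H_{Q\cup B}$. These cross because $A$ and $B$ do.

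Add the Steinmann relations at all interior nodes. The sum telescopes to the alternating sum of $f$ at the four corners of the square. The corners lie in the chambers $Y\ll Z_{\pm\pm}$, so this is the relation in $Z$. ∎

**Proposition 3.** *A Steinmann function $f$ that vanishes on all test chambers is zero.*

*Proof.* We use induction on $|N|$. If $N=\emptyset$, the only chamber is a test chamber. Otherwise it suffices to show that $\partial_Sf=0$ whenever $\emptyset\neq S\subsetneq N$. For then $f$ is constant on each side of $H_N$, and the two sides contain the test chambers given by $d\equiv0$ and $d\equiv1$.

Fix such an $S$, and put $T=N\setminus S$. If $Y=L_d$ and $Z=L_{d'}$ are test chambers, then so is $Y\ll Z$: use $d'$ on $T$, and $d$ plus a large even number on $S$. By Lemma 2 and the induction hypothesis, applied first in $Y$ and then in $Z$,
$$f(Y\ll Z)=0\quad\text{for all chambers }Y,Z.\tag{2}$$

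Let $(y,z)$ lie on $H_S$ and no other wall. Move it within $H_S$ along $(ty,z)$, with $t$ decreasing from $1$ towards $0$. The sign of $x_U$ stays constant if $U\subseteq S$, $U\supseteq S$ or $U\cap S=\emptyset$. So every other wall $H_U$ met on the way crosses $H_S$.

We may assume that these walls are met one at a time. Indeed, $H_U$ is met at time $-z_{U\cap T}/y_{U\cap S}$. As a rational function on $H_S$, this determines $U\cap T$, and then the nonempty proper subset $U\cap S$ of $S$. A small perturbation of $(y,z)$ in $H_S$ therefore makes the times distinct.

By the Steinmann relations, $\partial_Sf$ is constant along the path. For small $t$, the two adjacent chambers have the form $Y_+\ll Z$ and $Y_-\ll Z$. So the jump is zero by (2). ∎

**Corollary 4.** *Statement (∗) holds. Every $c_F$ is a Steinmann function. As $F$ ranges over standard compositions, each of the families $(g_F)$, $(c_F)$, $(m_F)$ is a basis of $\Gamma[I]$.*

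*Proof.* The functions $c_F$, $m_F$, $g_F$ depend only on the signs of $x_S$ for $S$ in the chain $\mathcal U(F)$. Of two crossing walls, at most one comes from this chain. So the terms of each Steinmann relation cancel in pairs.

Evaluation on the chambers $L_G$ is injective on $\Gamma[I]$ by Proposition 3. By Lemma 1, it sends the $g_F$ to a basis of the module of all families of values. This proves (∗) and shows that the $g_F$ form a basis.

Off the walls, $[x_S<0]=1-[x_S>0]$. Hence each of $g_F$ and $m_F$ equals $\pm c_F$ plus an integer combination of functions $c_G$ with $\mathcal U(G)\subsetneq\mathcal U(F)$. These $G$ are standard when $F$ is. So the other two families are bases as well. ∎

## 3. The indecomposable quotient

We return to subsets of $I$. Both devices in this section are standard. The first is the combinatorial form of a conical contraction of a poset [Q], and the second is the usual straightening of shuffles.

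**Lemma 5.** *For every preposet $p$, the function $R(C_p)$ is the indicator of $\sigma_p$.*

*Proof.* Fix $x\in V_I$, and let $\mathcal P=\{S\in\mathcal U(p):x_S<0\}$. By definition,
$$R(C_p)(x)=\sum_K(-1)^{|K|},$$
where $K$ runs over the chains in $\mathcal P$, including the empty chain. If $x\in\sigma_p$, then $\mathcal P=\emptyset$ and the sum is $1$.

Otherwise choose $W\in\mathcal P$ minimizing $x_W$. For $S\in\mathcal P$, both $S\cup W$ and $S\cap W$ are up-sets, and
$$x_{S\cap W}=x_S+(x_W-x_{S\cup W})\le x_S<0.$$
Thus $S\cap W\in\mathcal P$. Now pair off the chains. If all members of $K$ are contained in $W$, add or remove $W$. If not, let $S$ be the smallest member not contained in $W$, and add or remove $S\cap W$. This is a sign-reversing involution, so the sum is $0$. ∎

**Lemma 6.** *The $M_F$ with $F$ standard span $\Sigma^*[I]$ modulo $D[I]$.*

*Proof.* Suppose $0\in F_j$ with $j>0$. The product $M_{(F_0,\dots,F_{j-1})}M_{(F_j,\dots,F_k)}$ is $M_F$ plus terms in which $0$ lies in a block of index less than $j$. Use induction on $j$. ∎

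**Proof of the Theorem.** Lemma 5 gives $\rho(C_p)=c_p$. Since the $C_F$ span $\Sigma^*[I]$, every $c_p$ is a combination of the $c_F$. Together with Corollary 4, this proves (a) and shows that $\rho$ has image $\Gamma[I]$.

For (b), let $F,G$ be compositions of complementary nonempty sets $S,T$, and let $F\sqcup G$ be their disjoint union as preposets. A set is an up-set of $F\sqcup G$ exactly when it meets $S$ and $T$ in up-sets of $F$ and $G$. Hence
$$C_FC_G=C_{F\sqcup G},\qquad \sigma_{F\sqcup G}=\sigma_F\times\sigma_G\subseteq H_S.\tag{3}$$
So $\rho(C_FC_G)=0$, and $\rho$ factors through $\Sigma^*[I]/D[I]$. The induced map sends the spanning set of Lemma 6 to the basis $(m_F)$ of Corollary 4. It is therefore an isomorphism onto $\Gamma[I]$.

For (c), take $u=M_F$. If $S\in\mathcal U(F)$, the factor $-[x_S<0]$ of $m_F$ has jump $1$. On $H_S$ we have $x_U=x_{U\setminus S}$ for $U\supseteq S$, so the other factors multiply to $m_{F|_S}(x|_S)\,m_{F|_T}(x|_T)$. If $T\in\mathcal U(F)$, the same holds with jump $-1$. If neither set lies in $\mathcal U(F)$, there is no jump. In all cases,
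$$\partial_Sm_F(x)=\bigl([S\in\mathcal U(F)]-[T\in\mathcal U(F)]\bigr)\,m_{F|_S}(x|_S)\,m_{F|_T}(x|_T),$$
which is (c).

The points $x$ in (c) meet every product of a chamber of $V_S$ with a chamber of $V_T$. By (∗), an element of $\Gamma[S]\otimes\Gamma[T]$ is determined by its values there. So the jump is a well-defined map $\Gamma[I]\to\Gamma[S]\otimes\Gamma[T]$, and it corresponds under $\rho$ to the cobracket of $\mathbf{Zie}^*$. ∎

In particular, jumps of Steinmann functions factor into Steinmann functions, can be iterated, and satisfy the co-Jacobi identity. These facts are inputs to the proof in [NO], and here they are consequences.

## 4. Two complements

**The realization is faithful.** In [NO], polyhedral duality is also used to show that $R$ is injective. This too follows from the above, by a product basis of the kind used in [E].

Fix a base point in each nonempty subset of $I$. By Lemma 6 and induction, $\Sigma^*[I]$ is spanned by the products $\prod_{B\in\pi}M_{F_B}$, where $\pi$ is a set partition of $I$ and each $F_B$ is a standard composition of $B$. By (3) and Lemma 5, $R$ sends such a product to the function $\prod_BR(M_{F_B})(x|_B)$ on $V_\pi=\prod_BV_B$, extended by zero.

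Suppose these functions satisfy a nontrivial linear relation. Among the partitions occurring in it, choose $\pi$ with the fewest blocks. At a generic point of $V_\pi$, only the terms belonging to $\pi$ survive. This contradicts the independence of the standard $m_{F_B}$ on each $V_B$. Thus $R$ is injective, and $\rho$ is restriction to chambers in a faithful geometric model of $\Sigma^*$.

**Dynkin elements.** Let $\Bbbk$ be a field, and let $(\mathtt H_F)$ be the basis of $\Sigma[I]$ dual to $(M_F)$. The primitive part $\mathbf{Zie}[I]$ is the annihilator of $D[I]$. The transpose of $\rho$ sends a chamber $X$ to
$$\mathtt D_X=\sum_Fm_F(X)\,\mathtt H_F.$$
This is its Dynkin element, which represents a generalized retarded product ([AM17, Chapter 14], [NO, §5]). Dualizing (a) and (b), the $\mathtt D_X$ span $\mathbf{Zie}[I]$, and the Steinmann relations generate all linear relations among them. Dualizing (∗), the Dynkin elements of the test chambers form a basis.

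## References

- **[AM10]** M. Aguiar and S. Mahajan, *Monoidal Functors, Species and Hopf Algebras*, CRM Monograph Series 29, AMS, 2010.
- **[AM17]** M. Aguiar and S. Mahajan, *Topics in Hyperplane Arrangements*, Math. Surveys and Monographs 226, AMS, 2017.
- **[BP]** A. Barvinok and J. Pommersheim, An algorithmic theory of lattice points in polyhedra, in *New Perspectives in Algebraic Combinatorics*, MSRI Publ. 38 (1999), 91–147.
- **[E]** N. Early, Canonical bases for permutohedral plates, arXiv:1712.08520.
- **[EGS]** H. Epstein, V. Glaser and R. Stora, General properties of the $n$-point functions in local quantum field theory, Les Houches lectures, 1975, 5–93.
- **[LNO]** Z. Liu, W. Norledge and A. Ocneanu, The adjoint braid arrangement as a combinatorial Lie algebra via the Steinmann relations, arXiv:1901.03243.
- **[N1]** W. Norledge, Species-theoretic foundations of perturbative quantum field theory, arXiv:2009.09969.
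- **[N2]** W. Norledge, Hopf monoids in perturbative algebraic quantum field theory, arXiv:2301.00702.
- **[NO]** W. Norledge and A. Ocneanu, Hopf monoids, permutohedral cones, and generalized retarded functions, *Ann. Inst. H. Poincaré D* 10 (2023), 555–609; arXiv:1911.11736.
- **[Q]** D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* 28 (1978), 101–128.
- **[R]** D. Ruelle, Connection between Wightman functions and Green functions in $p$-space, *Nuovo Cimento* 19 (1961), 356–376.
- **[S]** O. Steinmann, Wightman-Funktionen und retardierte Kommutatoren II, *Helv. Phys. Acta* 33 (1960), 347–362.
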